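\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Wo}{W_{\rm out}}
\newcommand{\Wi}{W_{\rm in}}
\newcommand{\adj}{\operatorname{adj}}

\title{Spectra and stability of solitons of the shifted nonlocal\\ semi-discrete nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the multi-solitons of the reduction $R_n=\delta Q^*_{n_0-n}$ of the Ablowitz-Ladik system by their spectra and by their stability.
The known sufficient conditions on double Casoratians are replaced by a necessary and sufficient one.
It shows that the parity of $n_0$ changes the distribution of eigenvalues, and not only the phases.
We then prove that an $N$-soliton is stable under $\ell^1$ perturbations if and only if $n_0$ is odd, its eigenvalues are real and simple, and finitely many explicit determinants pass a sign test.
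Stable solitons exist for every $N$ and both signs of $\delta$.
Their small perturbations are global and converge, uniformly in $n$, to $N$-solitons as $t\to\pm\infty$.

\begin{description}
\item[Keywords:] shifted nonlocal equation, double Casoratian, reduction, eigenvalue distribution, asymptotic stability
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

The nonlocal nonlinear Schr\"odinger (NLS) equation of Ablowitz and Musslimani \cite{AM13} and its lattice version \cite{AM14} remain integrable when the reflection is combined with a shift \cite{AM21}.
On the lattice one obtains
\begin{equation}\label{eq}
iQ_{n,t}=Q_{n+1}+Q_{n-1}-2Q_n-\delta Q_nQ^*_{n_0-n}(Q_{n+1}+Q_{n-1}),\qquad \delta=\pm1,\quad n_0\in\mathbb Z,
\end{equation}
where $*$ is complex conjugation.
Liu, Wang and Zhang \cite{LWZ} solved this and other shifted equations by the bilinearization-reduction method of \cite{CDLZ,DLZ}.
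They concluded that a shift constrains the phases and leaves the distribution of eigenvalues unchanged.
Later work developed the inverse scattering transform \cite{AMO} and action-angle variables \cite{Xia}, and observed that a real shift is removed by translating through half of it \cite{AMO,Pek}.
For odd $n_0$, however, this translation does not preserve the lattice.

Much less is known about dynamics.
For $n_0=0$ both singular and regular solitons have been found \cite{AM14,MZ,GMS}.
For the continuous equation, Genoud \cite{Gen} proved that the standing solitons are unstable by blow-up.
Global solutions are known for small data without solitons \cite{ZF,Tak}, and otherwise solutions have been continued through their singularities \cite{RS}.
Stability and soliton resolution have been obtained by integrable methods for local equations \cite{CP,Yam}, but we know of no proof that a soliton of \eqref{eq}, or of its continuous version, is nonlinearly stable.

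In this paper we sharpen Theorem 3 of \cite{LWZ}, for equation \eqref{eq}, in three steps.
Theorem \ref{T1} gives a necessary and sufficient reduction condition and the exact list of soliton spectra.
This list depends on the parity of $n_0$, so the conclusion of \cite{LWZ} needs correcting on the lattice.
Theorem \ref{T2} decides for which real spectra all the solitons are free of poles.
Theorem \ref{T3}, the main result, determines exactly which $N$-solitons are stable, and shows that these are asymptotically stable.

Sec.~\ref{sec-2} treats the reduction, Sec.~\ref{sec-3} regularity and Sec.~\ref{sec-4} stability. Sec.~\ref{sec-5} concludes.

\section{Solutions to the shifted nonlocal semi-discrete NLS equation}\label{sec-2}

\subsection{Scattering data of the unreduced system}

Equation \eqref{eq} is the reduction $R_n=\delta Q^*_{n_0-n}$ of the Ablowitz-Ladik (AL) system
\begin{equation}\label{AL}
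iQ_{n,t}=(1-Q_nR_n)(Q_{n+1}+Q_{n-1})-2Q_n,\qquad
-iR_{n,t}=(1-Q_nR_n)(R_{n+1}+R_{n-1})-2R_n .
\end{equation}
This is a polynomial differential equation in $\ell^1\times\ell^1$.
Its solutions are real analytic in $t$ and, by Gronwall's inequality, persist as long as they are bounded in $\ell^\infty$.
We use the Lax pair
\[
\Theta_n=L_n\Theta_{n-1},\quad L_n=\begin{pmatrix}z&Q_n\\ zR_n&1\end{pmatrix},\qquad
i\Theta_{n,t}=\begin{pmatrix}z-1-Q_{n+1}R_n&Q_{n+1}-Q_n/z\\ zR_n-R_{n+1}&1-1/z+Q_nR_{n+1}\end{pmatrix}\Theta_n ,
\]
in which $z$ is the square of the spectral parameter of \cite{LWZ}. Put
\[
\omega(z)=z-2+z^{-1},\qquad c_n=\prod_{k>n}(1-Q_kR_k),\qquad C=\prod_{k\in\mathbb Z}(1-Q_kR_k).
\]
Superscripts $1,2$ denote components, and a bar never means conjugation.
The following facts are standard \cite[Ch.~3]{APT}; we state them in the present gauge.

\begin{proposition}\label{P1}
Let $Q,R\in\ell^1$ and $C\ne0$. The Jost functions are defined by
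\begin{align*}
z\mu_n&=L_n\mu_{n-1},&\mu_{-\infty}&=(1,0)^T,& z\nu_{n-1}&=(\adj L_n)\nu_n,&\nu_{+\infty}&=(0,1)^T,&&|z|\ge1,\\
\bar\mu_n&=L_n\bar\mu_{n-1},&\bar\mu_{-\infty}&=(0,1)^T,& \bar\nu_{n-1}&=(\adj L_n)\bar\nu_n,&\bar\nu_{+\infty}&=(1,0)^T,&&|z|\le1.
\end{align*}
They are continuous in these regions, analytic in the interiors, and locally Lipschitz in $(Q,R)$ for the supremum norm.
One has $\mu^1_n(\infty)=1$, $\nu^1_n(\infty)=0$ and $\bar\mu^1_n(0)=Q_n$.
The functions $a=\det(\mu_n,\nu_n)$ and $\bar a=\det(\bar\nu_n,\bar\mu_n)$ do not depend on $n$, and $a(\infty)=\bar a(0)=1$.
On $|z|=1$, with $b=\lim_{n\to+\infty}z^n\mu_n^2$ and $\bar b=\lim_{n\to+\infty}z^{-n}\bar\mu_n^1$,
\begin{equation}\label{scat}
a\bar\mu_n-\bar bz^n\mu_n=\frac C{c_n}\nu_n,\qquad \bar a\mu_n-bz^{-n}\bar\mu_n=\frac C{c_n}\bar\nu_n,\qquad a\bar a-b\bar b=C.
\end{equation}
The zeros $z_j$ of $a$ in $|z|>1$ and of $\bar a$ in $|z|<1$ are the outer and inner eigenvalues. Set $\sigma_j=1$ and $\sigma_j=-1$ for them, respectively. At $z_j$,
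\begin{equation}\label{bj}
c_nz_j^n\mu_n=b_j\nu_n\quad(\text{outer}),\qquad c_n\bar\mu_n=b_jz_j^n\bar\nu_n\quad(\text{inner}).
\end{equation}
Under \eqref{AL}, $a,\bar a,C$ are constant, while $b,\bar b,b_j$ are multiplied by $e^{i\omega t},e^{-i\omega t},e^{i\sigma_j\omega(z_j)t}$.
\end{proposition}

\subsection{Solutions to the unreduced system}\label{sec-2-2}

Let $W=\Wo\Wi$, where $\Wo$ and $\Wi$ are monic polynomials of degree $N\ge1$ with roots in $|z|>1$ and $0<|z|<1$.
Multiple roots are allowed. We call $W$ the \emph{spectrum}.
Let $\beta$ be analytic and nonzero near the roots, and put
\[
x=x_n(z,t)=\beta(z)z^ne^{-i\omega(z)t}.
\]
The sign $\equiv$ means congruence modulo $W$.
Let $[y_1,\dots,y_{2N}]$ be the determinant of the coefficient vectors of the remainders of $y_1,\dots,y_{2N}$ modulo $W$.
For simple roots this is $\det(y_k(z_j))$ divided by a Vandermonde determinant. Define
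\begin{align*}
f_n&=[x,zx,\dots,z^{N-1}x;\ z^{N-1},\dots,z,1],\\
g_n&=(-1)^N[x,zx,\dots,z^{N}x;\ z^{N-1},\dots,z],\\
h_n&=(-1)^{N+1}[x,zx,\dots,z^{N-2}x;\ z^{N-1},\dots,1,z^{-1}].
\end{align*}

\begin{proposition}[\cite{DLZ}]\label{P2}
$Q_n=g_n/f_n$ and $R_n=h_n/f_n$ solve \eqref{AL}, and
\begin{equation}\label{bil}
f_n^2-f_{n+1}f_{n-1}=g_nh_n.
\end{equation}
\end{proposition}

This is Proposition 5 of \cite{LWZ} with both orders equal to $N-1$.
There one takes $A^2$ to be multiplication by $z$ modulo $W$, $C^-=1$ and $C^+=(-1)^Nz^{1-N}\beta$, and multiplies all columns by $A^{n+2N-2}e^{-i\omega(A^2)t/2}$.

We need the Jost functions of these solutions. If $f_n\ne0$, there are unique polynomial vectors $U_n,V_n$ of degree at most $N$ with
\begin{equation}\label{UV}
x_nU_n+V_n\equiv0,\qquad U_n^1\text{ monic of degree }N,\quad \deg V_n^1<N,\quad U_n^2(0)=0,\quad V_n^2(0)=1.
\end{equation}
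By Cramer's rule, $V^1_n(0)=Q_n$ and the coefficient of $z^N$ in $U_n^2$ is $R_n$.
Hence each row of the matrix $(zU_n-L_nU_{n-1},\,V_n-L_nV_{n-1})$ is a pair $(zp,zq)$ with $\deg p,\deg q<N$ and $x_{n-1}p+q\equiv0$.
If $f_{n-1}\ne0$ this pair vanishes, so $zU_n=L_nU_{n-1}$ and $V_n=L_nV_{n-1}$.

As $n\to-\infty$, both $x_n\bmod\Wo$ and $x_n^{-1}\bmod\Wi$ tend to zero exponentially.
After its inner part is divided by $x_n$, the system \eqref{UV} therefore tends to a nonsingular one, and
\[
U_n\to(\Wi,0)^T,\qquad V_n\to(0,\Wo/\Wo(0))^T.
\]
As $n\to+\infty$ the same holds with $\Wi$ and $\Wo$ exchanged.
Thus $f_n\ne0$ for large $|n|$ and $Q_n,R_n$ decay exponentially, locally uniformly in $(W,\beta,t)$.
If no $f_n$ vanishes, then $C\neq0$ by \eqref{bil}, and these limits identify
\begin{equation}\label{jost}
\mu_n=\frac{U_n}{\Wi},\quad \bar\mu_n=\frac{\Wo(0)V_n}{\Wo},\quad \nu_n=\frac{c_n\Wi(0)V_n}{\Wi},\quad \bar\nu_n=\frac{c_nU_n}{\Wo}.
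\end{equation}
In particular $b=\bar b=0$, $a=\Wo/\Wi$, $\bar a=C/a$ and $C=\Wo(0)/\Wi(0)$.

An \emph{$N$-soliton} of \eqref{eq} is a solution of this form which satisfies $R_n=\delta Q^*_{n_0-n}$ and has $f_n\neq0$ for all $n$ at $t=0$.

\subsection{Reductions of solutions}\label{sec-2-3}

Write $y^\dagger(z)=y(z^*)^*$ and $n'=n_0-1-n$. Consider first any $\ell^1$ potential with $R_n=\delta Q^*_{n_0-n}$ and $C\ne0$.
The matrix $J=\left(\begin{smallmatrix}0&-\delta/z\\1&0\end{smallmatrix}\right)$ satisfies $J^2=-\delta/z$ and $JL^\dagger_{n_0-n}J^{-1}=\adj L_n$.
This gives the known symmetries (cf.~\cite{AMO,Xia})
\begin{equation}\label{sym}
\nu_n=J\mu^\dagger_{n'},\qquad \bar\nu_n=-\delta zJ\bar\mu^\dagger_{n'},\qquad a^\dagger=a,\qquad \bar a^\dagger=\bar a,\qquad c_nc^*_{n'}=C.
\end{equation}
At a real outer eigenvalue, \eqref{bj} and \eqref{sym} yield
$c_nz_j^n\mu_n=b_jJ\mu^*_{n'}=|b_j|^2z_j^{-n'}J^2\mu_n/c^*_{n'}$.
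The inner case is the same, and we get
\begin{equation}\label{mod}
|b_j|^2=-\delta Cz_j^{\sigma_jn_0}\qquad\text{at every real eigenvalue.}
\end{equation}
For odd $n_0$ we have $C=|\prod_{k>n_0/2}(1-Q_kR_k)|^2>0$, so every real eigenvalue has the sign of $-\delta$.

Now suppose that the solution of Proposition \ref{P2} is an $N$-soliton.
Since $a^\dagger=a$, the polynomials $\Wo$ and $\Wi$ are real. By \eqref{jost} and \eqref{sym},
\[
JU^\dagger_{n'}=c_n\Wi(0)V_n,\qquad JV^\dagger_{n'}=-\frac{\delta c_nU_n}{z\Wo(0)}.
\]
Insert these into $x^\dagger_{n'}JU^\dagger_{n'}+JV^\dagger_{n'}\equiv0$ and use $V_n\equiv-x_nU_n$.
The result is $(W(0)zx_nx^\dagger_{n'}+\delta)U_n\equiv0$.
By \eqref{jost}, $U_n$ does not vanish at any root of $W$. Hence
\begin{equation}\label{red}
W^\dagger=W,\qquad z^{n_0}\beta\beta^\dagger\equiv\kappa:=-\delta/W(0).
\end{equation}

Conversely, \eqref{red} gives $x^\dagger_{n_0-n}\equiv\kappa/x_n$.
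Conjugate the brackets for $f_{n_0-n}$ and $g_{n_0-n}$, multiply every entry by $x_n$, and reverse the order of the columns.
With $X=\prod_{j=1}^{2N}x_n(z_j)$ and $\prod_{j=1}^{2N}z_j=W(0)$, this gives
\begin{equation}\label{conj}
Xf^*_{n_0-n}=(-\kappa)^Nf_n,\qquad Xg^*_{n_0-n}=(-\kappa)^{N+1}W(0)h_n .
\end{equation}
Therefore $Q^*_{n_0-n}=\delta R_n$.

It remains to solve \eqref{red} for $\beta$. It is necessary that $\kappa z_j^{n_0}>0$ at each real root.
If so, let $\beta_0$ be $(\kappa z^{-n_0})^{1/2}$ near the real roots, $1$ near the roots in the upper half-plane, and $\kappa z^{-n_0}$ near the others.
Taking logarithms shows that the general solution is
\begin{equation}\label{param}
\beta\equiv\beta_0e^{i\theta},\qquad \theta\text{ a real polynomial of degree less than }2N.
\end{equation}
Each $f_n$ is entire in the coefficients of $\theta$.
It is not identically zero, since complex $\theta$ give all invertible residues, including $z^k\beta_0$ with $k$ large.
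So for almost all real $\theta$ no $f_n$ vanishes at $t=0$.
Finally, the number of real roots is even, so $W(0)>0$ whenever they all have the same sign. We have proved the following.

\begin{theorem}\label{T1}
Assume that no $f_n$ vanishes at $t=0$. The solution of Proposition \ref{P2} satisfies $R_n=\delta Q^*_{n_0-n}$ if and only if \eqref{red} holds.
A real $W=\Wo\Wi$ is the spectrum of an $N$-soliton of \eqref{eq} if and only if
\begin{itemize}
\item[(1)] for odd $n_0$: every real root of $W$ has the sign of $-\delta$;
\item[(2)] for even $n_0$: $W$ has no real root, or $\delta W(0)<0$.
\end{itemize}
\end{theorem}

The constraint $AT=TA^*$ of \cite{LWZ} makes $A$ similar to $A^*$, so every negative eigenvalue of $A^2$ has even multiplicity.
It thus misses all solitons with a simple negative eigenvalue.
For example, if $n_0$ is odd, then for either sign of $\delta$ the spectrum $\{-\delta e^{k},-\delta e^{-k}\}$, $k>0$, carries the soliton
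\begin{equation}\label{sech}
Q_n=(-\delta)^n\frac{\sinh k}{\cosh k(n-n_0/2)}\,e^{2i(1+\delta\cosh k)t}.
\end{equation}
For $\delta=1$ and even $n_0$ no soliton has this spectrum.

\section{Regular spectra}\label{sec-3}

Let $W$ be a soliton spectrum with real simple roots. Then \eqref{red} says that
\begin{equation}\label{torus}
|x_n(z_j,t)|=|W(0)|^{-1/2}|z_j|^{m/2},\qquad m=2n-n_0 .
\end{equation}
The admissible $\beta$ form a $2N$-dimensional torus $\mathcal T(W)$, on which time acts linearly with frequencies $\omega(z_j)$.
We call $W$ \emph{regular} if its roots are real and simple and no $f_n$ vanishes anywhere on $\mathcal T(W)$.

If $n_0$ is even, take $n=n_0/2$ and all $x_n(z_j)$ equal. Then $f_n=0$, so no spectrum is regular.

Let $n_0$ be odd, and order the numbers $\zeta_j=|z_j|$ decreasingly. Since the $z_j$ have one sign, $f_n$ is a nonzero multiple of $F(x_n(z_1),\dots,x_n(z_{2N}))$, where
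\[
F(y)=\det\bigl(y_j\zeta_j^k\ \big|\ \zeta_j^k\bigr)_{1\le j\le2N,\ 0\le k<N}=\sum_{|S|=N}F_S\prod_{j\in S}y_j .
\]
Each $F_S$ is, up to sign, a product of two Vandermonde determinants, hence nonzero.
As $F$ is homogeneous, regularity means that it has no zero on the tori $|y_j|=r_j:=\zeta_j^{m/2}$, $m$ odd.
Such a zero exists if and only if there are polynomials $(p,q)\ne(0,0)$ of degree less than $N$ with
\begin{equation}\label{pq}
|p(\zeta_j)|^2=\zeta_j^m|q(\zeta_j)|^2,\qquad j=1,\dots,2N.
\end{equation}
Exchanging $p$ and $q$ replaces $m$ by $-m$.
For $m=1$ the polynomial $pp^\dagger-\zeta qq^\dagger$ has degree less than $2N$, so it vanishes identically, and parity of degrees gives $p=q=0$.
Only $m\ge3$ remains.

\subsection{From the torus to a polydisc}

For a set $S$ of indices put $y_j=r_j/u_j$ for $j\in S$ and $y_j=r_ju_j$ otherwise.
Then $G(u)=F(y)/\prod_{j\in S}y_j$ is a polynomial, affine in each $u_j$.

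Suppose that $F$ has no zero on the torus.
With the other variables on their circles, the number of zeros of $F$ in $|y_j|<r_j$ is constant, equal to $0$ or $1$.
Let $S$ be the set of $j$ for which it is $1$.
Then $G\neq0$ when one $u_j$ is in the closed unit disc and the others are on the circle.
The same counting of zeros, applied to one variable after another, shows that $G\ne0$ on the closed unit polydisc.
In particular $G(0)\ne0$, so $|S|=N$.
Thus $F$ has no zero on the torus if and only if, for some $S$ with $|S|=N$, $G$ has none on the polydisc.
(This $S$ is the order of a component of an amoeba complement \cite{FPT}.)

\subsection{From complex zeros to real zeros}

Fix $S$ with $|S|=N$. We show that if $G$ has a zero in the closed unit polydisc, then it has a real one.
The first step is the multiplier argument familiar from structured singular values \cite{PD}.

Let $\tau\in(0,1]$ be the least value of $\max|u_j|$ over the zeros of $G$.
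Put $s_j=1$, $w_j=(r_j/\tau)^2$ for $j\in S$, and $s_j=-1$, $w_j=(\tau r_j)^2$ otherwise.
Zeros with $\max|u_j|\le\tau$ correspond to pairs $(p,q)\ne(0,0)$ of degree less than $N$ with
\begin{equation}\label{ineq}
s_j\bigl(|p(\zeta_j)|^2-w_j|q(\zeta_j)|^2\bigr)\ge0,\qquad j=1,\dots,2N,
\end{equation}
and a real pair gives a real zero.

The polynomials $pp^\dagger$ are exactly the nonnegative ones of degree at most $2N-2$.
So the left sides of \eqref{ineq} fill a convex cone in $\mathbb R^{2N}$.
By minimality of $\tau$, this cone misses the open positive orthant.
Separating the two gives a real vector $\alpha\ne0$ with $s_j\alpha_j\ge0$ such that
\[
B_1(p)=\sum_j\alpha_j|p(\zeta_j)|^2\le0\le B_2(q)=\sum_j\alpha_jw_j|q(\zeta_j)|^2
\]
for all $p,q$ of degree less than $N$.
By interpolation, these inequalities force $\alpha$ to have more than $N$ nonzero entries.
Every solution of \eqref{ineq} has $B_1(p)\ge B_2(q)$.
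Hence $p$ and $q$ lie in the kernels of the semidefinite forms $B_1$ and $B_2$, and equality holds in \eqref{ineq} wherever $\alpha_j\ne0$.

Take a solution $(p,q)$. Neither polynomial is zero, since the other would then have $N$ roots.
Reflecting roots does not change moduli on the real line, so we may assume that all roots lie in the closed upper half-plane.
Write $p=dp_1$ and $q=dq_1$ with $p_1,q_1$ coprime, and put
\[
e=\max(\deg p_1,\deg q_1),\quad I=\{j:d(\zeta_j)=0\},\quad d_0=\prod_{j\in I}(\zeta-\zeta_j),\quad \Omega=\prod_{j\notin I}(\zeta-\zeta_j).
\]
The pair $(kd_0p_1,kd_0q_1)$ satisfies \eqref{ineq} for every polynomial $k$ of degree at most $N-1-e-|I|$.
By the kernel property, the weights $\alpha_j(d_0p_1)(\zeta_j)$ at the $M=2N-|I|$ nodes $j\notin I$ annihilate all polynomials of degree at most $M-2-e$.
So do the weights $\alpha_jw_j(d_0q_1)(\zeta_j)$.
By Lagrange interpolation there are polynomials $\phi,\psi$ of degree at most $e$ with
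\[
\alpha_j(d_0p_1)(\zeta_j)=\frac{\phi(\zeta_j)}{\Omega'(\zeta_j)},\qquad \alpha_jw_j(d_0q_1)(\zeta_j)=\frac{\psi(\zeta_j)}{\Omega'(\zeta_j)},\qquad j\notin I.
\]
At these nodes $\phi p_1^\dagger$ and $\psi q_1^\dagger$ are real and equal.
Since $M>2e$, they are one and the same real polynomial.
It is nonzero, for otherwise $\alpha$ would be supported in $I$, and $|I|<N$.
By coprimality and the bound on degrees, it is a constant multiple of $p_1^\dagger q_1^\dagger$.
A real polynomial with all roots in the closed lower half-plane has only real roots.
Hence $p_1$ and $q_1$ are real up to unimodular constants, and $(d_0p_1,d_0q_1)$ provides a real solution of \eqref{ineq}.

A real polynomial that is affine in each variable has no zero in $[-1,1]^{2N}$ exactly when it has one strict sign at all the vertices.
Moreover, let $S=\{1,\dots,N\}$ and use homogeneity to replace $r_j$ by $(\zeta_j/\zeta_*)^{m/2}$, with $\zeta_N>\zeta_*>\zeta_{N+1}$.
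The corresponding polydiscs are then nested and shrink to their centre as $m\to\infty$. This proves the following criterion.

\begin{theorem}\label{T2}
For even $n_0$ no spectrum is regular.
For odd $n_0$, a real simple soliton spectrum is regular if and only if for each odd $m\ge3$ there is a set $S$ of $N$ indices such that the numbers
\begin{equation}\label{test}
F\bigl(\epsilon_1\zeta_1^{m/2},\dots,\epsilon_{2N}\zeta_{2N}^{m/2}\bigr)\prod_{j\in S}\epsilon_j,\qquad \epsilon\in\{\pm1\}^{2N},
\end{equation}
are all positive or all negative.
For large $m$ this holds with $S=\{1,\dots,N\}$, and once it holds with this $S$ it does so for all larger $m$.
The test is therefore finite, and the regular spectra form an open set.
\end{theorem}

\subsection{Examples}\label{sec-3-3}

Let $n_0$ be odd. For $N=1$, \eqref{pq} has no solution, so every real soliton spectrum is regular.

For $N=2$, let $e_k$ and $e_k'$ be the elementary symmetric functions of the $\zeta_j$ and of the $1/\zeta_j$. We claim that regularity is equivalent to
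\begin{equation}\label{N2}
e_1>2\sqrt{e_2},\qquad \bigl(e_1-2\sqrt{e_2}\bigr)\bigl(e_1'-2\sqrt{e_2'}\bigr)>1.
\end{equation}
For $m=3$, \eqref{pq} says after scaling that $\zeta^3qq^\dagger-pp^\dagger=(\zeta-s)\prod_j(\zeta-\zeta_j)$ for some real $s$.
The two quadratics read off from the right side are nonnegative exactly when $s>0$, $(s-e_1)^2\le4e_2$ and $(s^{-1}-e_1')^2\le4e_2'$.
No such $s$ exists precisely under \eqref{N2}.

To dispose of $m>3$, it is enough to show that $S=\{1,2\}$ when $m=3$.
For $S'\ne S$, set the $u_j$ in the symmetric difference of $S$ and $S'$ equal to each other, and the rest to zero.
The resulting polynomial has no root in the closed unit disc, so $|F_S|\prod_Sr_j>|F_{S'}|\prod_{S'}r_j$.
Since $|F_{\{1,3\}}|$ is the largest coefficient, only $\{1,2\}$ and $\{1,3\}$ are possible.
Now $F(r)$ is a generalized Vandermonde determinant, so it never vanishes, and it has the sign of $F_{\{1,2\}}$, as one sees for widely separated nodes.
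It must also have the sign of $F_S$. As $F_{\{1,3\}}F_{\{1,2\}}<0$, the claim follows.
For instance, $\zeta=(8,2,\frac12,\frac18)$ is regular and $\zeta=(4,2,\frac12,\frac14)$ is not.

For every $N$, the spectrum is regular if
\begin{equation}\label{sep}
\zeta_j\ge24\,\zeta_{j+1},\qquad j=1,\dots,2N-1 .
\end{equation}
Indeed, after reordering columns, the matrix defining $F$ has entries of modulus $e^{l_ja_k}$, where $l_j=\log\zeta_j$ and the $a_k$ are the numbers $0,\dots,N-1,\frac m2,\dots,\frac m2+N-1$ in decreasing order.
Because $m$ is odd, $a_k-a_{k+1}\ge\frac12$.
Choose $v_k$ with $v_k-v_{k+1}=\frac12(a_k-a_{k+1})(l_k+l_{k+1})$.
Summing these differences gives
\[
l_j(a_k-a_j)+v_j-v_k\le-\tfrac14(j-k)^2\log24 .
\]
So after scaling rows and columns, the diagonal entries have modulus $1$ and the others at most $24^{-(j-k)^2/4}$.
Since $2\sum_{d\ge1}24^{-d^2/4}<1$, the matrix is strictly diagonally dominant.

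\section{Stability of the solitons}\label{sec-4}

Call an $N$-soliton \emph{stable} if there are $\varepsilon,K>0$ such that every initial value within $\varepsilon$ of it in $\ell^1$ gives a solution of \eqref{eq} that exists for all $t\ge0$ and is bounded by $K$.
This is a deliberately weak requirement. We shall see that it already implies orbital and asymptotic stability.

\subsection{A uniform bound for regular spectra}\label{sec-4-1}

We first rewrite solitons with simple spectrum. Given $\gamma_j\ne0$, put $\Lambda_j=\gamma_jz_j^{\sigma_jn}$, and for $\xi\in\mathbb C^{2N}$ put
\[
Z(z)=\sum_{\rm outer}\frac{\xi_j}{z-z_j},\qquad Y(z)=\sum_{\rm inner}\frac{\xi_j}{z-z_j}.
\]
Consider the linear system
\begin{equation}\label{fin}
\xi_j=\Lambda_j\bigl(1+Y(z_j)\bigr)\quad(\text{outer}),\qquad \xi_j=\Lambda_jZ(z_j)\quad(\text{inner}).
\end{equation}
It has the form $(\Lambda^{-1}-\mathcal K)\xi=\mathbf e$, where $\mathbf e_j=(1+\sigma_j)/2$.
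The matrix $\mathcal K$ consists of two off-diagonal $N\times N$ Cauchy blocks, so it is invertible.
The substitution $1+Y=U_n^1/\Wi$, $Z=\Wo(0)V^1_n/\Wo$ turns \eqref{fin} into the first component of \eqref{UV} at $t=0$, provided that
\begin{equation}\label{dict}
\gamma_j=-\frac{\beta(z_j)\Wo(0)\Wi(z_j)}{\Wo'(z_j)}\quad(\text{outer}),\qquad
\gamma_j=-\frac{\Wo(z_j)}{\beta(z_j)\Wo(0)\Wi'(z_j)}\quad(\text{inner}).
\end{equation}
Thus \eqref{fin} is nonsingular exactly when $f_n\ne0$, and then $\mathcal S_n(\mathbf z,\gamma):=Z(0)$ is the value of the soliton.
Time evolution replaces $\gamma_j$ by $\gamma_j(t)=\gamma_je^{-i\sigma_j\omega(z_j)t}$.

Let $Q^s$ be a soliton with regular spectrum $W^s$ and data $(\mathbf z^s,\gamma^s)$.
The torus $\mathcal T(W^s)$ is the compact set $\mathbf z=\mathbf z^s$, $|\gamma_j|=|\gamma^s_j|$.
Uniformly near this set, $\Lambda\to0$ as $n\to-\infty$ and $\Lambda^{-1}\to0$ as $n\to+\infty$.
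The remaining finitely many $n$ are covered by regularity.
Hence there is a complex neighbourhood $\mathcal U$ of the torus on which
\begin{equation}\label{inv}
\|(\Lambda^{-1}-\mathcal K)^{-1}\|\le K\qquad\text{for all }n.
\end{equation}
Here and below $K$ denotes constants depending only on $Q^s$.
By Cauchy's estimates the $\mathcal S_n$ are Lipschitz, uniformly in $n$, on a smaller neighbourhood.

Now let $Q(t)$ solve \eqref{eq} with $\|Q(0)-Q^s(0)\|_{\ell^1}=\varepsilon$ small.
By Proposition \ref{P1} and Rouch\'e's theorem, $a$ and $\bar a$ have no zeros on the circle, and there are exactly $2N$ eigenvalues $z_j=z_j^s+O(\varepsilon)$, all simple.
They are real, because $a^\dagger=a$ and $\bar a^\dagger=\bar a$.
From the scattering data at $t=0$ define
\[
\rho=\frac{\bar b}{a},\qquad\bar\rho=\frac b{\bar a},\qquad
\gamma_j=\frac{C}{b_ja'(z_j)}\quad(\text{outer}),\qquad \gamma_j=\frac C{b_j\bar a'(z_j)}\quad(\text{inner}).
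\]
For a soliton these $\gamma_j$ agree with \eqref{dict}, by \eqref{jost}.
So $\gamma=\gamma^s+O(\varepsilon)$ and $\|\rho\|_\infty+\|\bar\rho\|_\infty\le K\varepsilon$.
Since the $\omega(z_j)$ are real, $(\mathbf z,\gamma(t))$ stays within $K\varepsilon$ of the torus for all $t$.

Fix $n$ and a time $t$ in the interval of existence. Put $u=\bar\mu_n^1$, $v=\mu_n^1$, $E=z^ne^{-i\omega t}$ and $\Lambda_j=\gamma_j(t)z_j^{\sigma_jn}$.
Let $P_+$ and $P_-$ be the projections of $L^2(|z|=1)$ onto nonnegative and negative powers of $z$.
By \eqref{scat}, $u-E\rho v$ extends meromorphically to $|z|>1$ and vanishes at infinity, while $v-E^{-1}\bar\rho u$ extends meromorphically to $|z|<1$.
Computing their residues $\xi_j$ from \eqref{bj}, we obtain
\begin{gather}
u=Z+P_+(E\rho v),\qquad v=1+Y+P_-(E^{-1}\bar\rho u),\label{sys1}\\
\xi_j=\Lambda_jv(z_j)\quad(\text{outer}),\qquad \xi_j=\Lambda_ju(z_j)\quad(\text{inner}),\qquad Q_n(t)=u(0).\label{sys2}
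\end{gather}
As $|E|=1$ on the circle, \eqref{sys1} is a contraction in $(u,v)$, uniformly in $n$ and $t$. Therefore
\[
\|u-Z\|_{L^2}+\|v-1-Y\|_{L^2}\le K\varepsilon(1+|\xi|).
\]
Evaluation at $0$ and at the $z_j$ is bounded on the relevant Hardy spaces.
So \eqref{sys2} gives $|(\Lambda^{-1}-\mathcal K)\xi-\mathbf e|\le K\varepsilon(1+|\xi|)$.
By \eqref{inv}, $\xi$ is bounded and lies within $K\varepsilon$ of the solution of \eqref{fin}. Hence
\begin{equation}\label{bound}
\sup_n|Q_n(t)-\mathcal S_n(\mathbf z,\gamma(t))|\le K\varepsilon .
\end{equation}
This bound shows that the solution is global. By the Lipschitz property, it stays within $K\varepsilon$ in $\ell^\infty$ of the solitons on $\mathcal T(W^s)$.

\subsection{The long-time limit}\label{sec-4-2}

For $\ell^1$ data, $\rho$ and $\bar\rho$ need not be differentiable.
We use the scalar factorization of Deift and Zhou \cite{DZ}, but replace steepest descent by strong operator limits in the spirit of Enss \cite{Enss}.

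Take any sequence $(n,t)$ with $t\to+\infty$.
Write $z=e^{i\vartheta}$ and $E=e^{i\Phi}$, so that $\Phi'=n+2t\sin\vartheta$, and put $\lambda=|n|+t$.
Along a subsequence, $\xi$ converges and $\Phi'/\lambda$ converges uniformly to a function with at most two zeros.
Let $\chi$ be the indicator of the set where this function is positive. We claim that for each $h\in L^2$,
\begin{equation}\label{strong}
E^{\pm1}h\rightharpoonup0,\qquad \|P_\pm(E^{\pm1}h)-E^{\pm1}\chi h\|_{L^2}\to0 .
\end{equation}
By density it suffices to take $h$ smooth, with support where the limit function has one strict sign, say positive.
Since $\Phi''=O(\lambda)$, one integration by parts bounds the $l$-th Fourier coefficient of $Eh$, $l\le0$, by a constant times $(\lambda+|l|)^{-1}$.
So $P_-(Eh)\to0$, and the case $l=0$ gives the weak convergence. The other cases are identical.

From now on $\xi,Y,Z$ denote their limits. Define
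\[
\Delta(z)=\exp\Bigl(-\frac1{2\pi i}\oint_{|s|=1}\frac{\chi\log(1-\rho\bar\rho)}{s-z}\,ds\Bigr).
\]
Its boundary values satisfy $\Delta_{\rm out}=(1-\chi\rho\bar\rho)\Delta_{\rm in}$.
The logarithm is uniformly small, so $\Delta^{\pm1}$ belong to the Hardy spaces $H^2$ on both sides, by Zygmund's theorem on conjugate functions \cite[Ch.~VII]{Zyg}.
Form $\tilde Y,\tilde Z$ from $\tilde\xi_j=\xi_j\Delta(z_j)^{-\sigma_j}$, and put
\[
v_\infty=(1+\tilde Y)/\Delta_{\rm out},\qquad u_\infty=\Delta_{\rm in}\tilde Z .
\]
Then $(1-\chi\rho\bar\rho)v_\infty=(1+\tilde Y)/\Delta_{\rm in}$ has the same principal parts inside the circle as $Y$.
Likewise $(1-\chi\rho\bar\rho)u_\infty=\Delta_{\rm out}\tilde Z$ has the same principal parts outside as $Z$, and vanishes at infinity. Thus
\[
v_\infty=1+Y+P_-(\chi\rho\bar\rho v_\infty),\qquad u_\infty=Z+P_+(\chi\rho\bar\rho u_\infty).
\]
By \eqref{strong}, the pair $(u_\infty+E\chi\rho v_\infty,\ v_\infty+E^{-1}\chi\bar\rho u_\infty)$ solves \eqref{sys1} up to $o(1)$ in $L^2$.
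By the contraction property it differs from $(u,v)$ by $o(1)$.
Hence $u\rightharpoonup u_\infty$ and $v\rightharpoonup v_\infty$, and we may pass to the limit in \eqref{sys2}.
In particular $Q_n(t)\to\Delta(0)\tilde Z(0)$.
After taking a further subsequence there are three cases.

If $n\to-\infty$, then $\Lambda\to0$, so $\xi=0$ and $Q_n(t)\to0$.

If $n\to+\infty$, then $\Lambda^{-1}\to0$, so $\tilde Z$ vanishes at the $N$ inner eigenvalues.
Its numerator has degree less than $N$, so $\tilde Z=0$ and again $Q_n(t)\to0$.

If $n$ is constant, then $\chi$ is the indicator of the upper half circle. Denote the corresponding $\Delta$ by $\Delta^+$.
We may assume that $\Lambda$ converges. Then $\tilde\xi$ solves \eqref{fin} with $\Lambda_j$ replaced by $\Lambda_j\Delta^+(z_j)^{-2\sigma_j}$.
Multiplying each $\Lambda_j$ by $c^{\sigma_j}$ multiplies $Z$ by $c$. So $Q_n(t)-\mathcal S_n(\mathbf z,\gamma^+(t))\to0$, where
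\[
\gamma_j^+=\gamma_j\bigl(\Delta^+(0)/\Delta^+(z_j)^2\bigr)^{\sigma_j}=\gamma_j^s+O(\varepsilon).
\]

The function $Q^+_n(t)=\mathcal S_n(\mathbf z,\gamma^+(t))$ decays in $n$ uniformly in $t$.
The three cases together therefore give $\|Q(t)-Q^+(t)\|_{\ell^\infty}\to0$.
For $t\to-\infty$ the lower half circle gives $\Delta^-$ and $Q^-$ in the same way.

We must still check that $Q^\pm$ satisfy the reduction. Let $W$ have the roots $z_j$, put $C_0=\Wo(0)/\Wi(0)$, and write
\[
a=\frac{\Wo}{\Wi}e^{H},\qquad \bar a=C_0\frac{\Wi}{\Wo}e^{\bar H},\qquad H(\infty)=\bar H(0)=0 .
\]
By \eqref{scat}, $1-\rho\bar\rho=C/(a\bar a)=(C/C_0)e^{-H-\bar H}$.
Hence $\Delta^+\Delta^-$ equals $e^{-H}$ outside the circle and $(C_0/C)e^{\bar H}$ inside.
Also $(\rho\bar\rho)^\dagger=\rho\bar\rho$, so $\Delta^-=(\Delta^+)^\dagger$ and $|\Delta^\pm|^2=\Delta^+\Delta^-$ at real points.
Together with \eqref{mod}, this gives
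\[
|\gamma_j^\pm|^2=\frac{C_0\Wi(z_j)^2}{|z_j|^{n_0}\Wo'(z_j)^2}\quad(\text{outer}),\qquad
|\gamma_j^\pm|^2=\frac{|z_j|^{n_0}\Wo(z_j)^2}{C_0\Wi'(z_j)^2}\quad(\text{inner}).
\]
By \eqref{dict}, both formulae say that $|\beta^\pm(z_j)|^2=|z_j|^{-n_0}/W(0)$, which is \eqref{red}.
So $Q^\pm$ are $N$-solitons of \eqref{eq}. Their common torus lies in $\mathcal U$, so $W$ is regular.

\subsection{Instability of all other solitons}\label{sec-4-3}

Suppose that the soliton with data $(W,\beta)$ is stable. Choose $\beta$ as in \eqref{param}, so that \eqref{red} holds identically near the roots.
For any real $\tilde W$ near $W$, the data $(\tilde W,(W(0)/\tilde W(0))^{1/2}\beta)$ satisfy \eqref{red}.
By Sec.~\ref{sec-2-2} they define a soliton whose initial value is close in $\ell^1$.
Stability and analyticity in $t$ then give, for all these solitons,
\begin{equation}\label{ghf}
|g_n|\le K|f_n|,\qquad |h_n|\le K|f_n|\qquad(n\in\mathbb Z,\ t\ge0).
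\end{equation}

Assume first that $W$ has a nonreal or a multiple root.
We can choose $\tilde W$ with simple roots $z_j$, of which $z_1$ is nonreal.
Put $l_j(v)=v\log|z_j|+\operatorname{Im}\omega(z_j)$, and note that $\operatorname{Im}\omega(z_1)\ne0$.
By a further small change, the affine functions $l_j$ are distinct, and the zero of $l_1$ is not a zero of any other $l_j$.
On one side of this zero the number of positive $l_j(v)$ differs from $N$.
Fix $v\ne0$ there such that the values are nonzero and distinct, and order them as $l_{(1)}>\dots>l_{(2N)}$.
Along $t=n/v\to+\infty$, $|x_n(z_j)|$ is a constant times $e^{tl_j(v)}$.
The Laplace expansions of $f_n,g_n,h_n$ contain all products of $N$, $N+1$, $N-1$ of the $x_n(z_j)$, respectively, with nonzero coefficients. Hence
\[
|g_n/f_n|\asymp e^{tl_{(N+1)}},\qquad |h_n/f_n|\asymp e^{-tl_{(N)}}.
\]
One of these tends to infinity, contradicting \eqref{ghf}.

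So the roots of $W$ are real and simple.
Choose $\tilde W\to W$ with rationally independent frequencies $\omega(z_j)$.
By Kronecker's theorem, \eqref{ghf} holds on all of $\mathcal T(\tilde W)$, and by continuity on $\mathcal T(W)$.
Then \eqref{bil} gives
\[
|f_{n+1}f_{n-1}|\le(1+K^2)|f_n|^2\qquad\text{on }\mathcal T(W).
\]
Join any point of the torus to $\beta$ by a straight line in the angles.
Let $o_n$ be the order of vanishing of $f_n$ at that point along the line. It is finite, because $f_n\ne0$ at $\beta$.
The inequality gives $o_{n+1}+o_{n-1}\ge2o_n$.
A nonnegative convex sequence that vanishes for large $|n|$ is zero.
Thus no $f_n$ vanishes on the torus, and $W$ is regular.

Together with Theorem \ref{T2}, the three subsections prove the main result.

\begin{theorem}\label{T3}
An $N$-soliton $Q^s$ of \eqref{eq} is stable if and only if $n_0$ is odd and its spectrum $W^s$ is real, simple and passes the test \eqref{test}.
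In that case there are $\varepsilon_0,K>0$ such that every solution with $\varepsilon=\|Q(0)-Q^s(0)\|_{\ell^1}\le\varepsilon_0$ has the following properties.
\begin{itemize}
\item[(1)] It exists in $\ell^1$ for all $t\in\mathbb R$.
\item[(2)] At every time, its $\ell^\infty$ distance from the set of solitons with spectrum $W^s$ is at most $K\varepsilon$.
\item[(3)] There are stable $N$-solitons $Q^\pm$ of \eqref{eq}, with a common spectrum within $K\varepsilon$ of $W^s$, such that
\[
\lim_{t\to\pm\infty}\|Q(t)-Q^\pm(t)\|_{\ell^\infty}=0 .
\]
\end{itemize}
\end{theorem}

For odd $n_0$, every one-soliton is therefore asymptotically stable, including \eqref{sech}.
The stable two-solitons are those with real spectrum satisfying \eqref{N2}.
By \eqref{sep}, the stable $N$-solitons form a nonempty family with $4N$ real parameters, for every $N$ and both signs of $\delta$.
When $\delta=-1$, formula \eqref{sech} also solves \eqref{eq} for even $n_0$, but it is then unstable.
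This is a lattice counterpart of the instability found in \cite{Gen}.

\section{Conclusions}\label{sec-5}

For the shifted nonlocal semi-discrete NLS equation, we have found the exact reduction condition for the localized double Casoratian solitons, listed their spectra, and determined which of them are stable.
The parity of the shift matters at each stage.
An odd shift fixes the sign of the real eigenvalues.
It also makes the exponents in the Casoratian distinct at every site, which allows whole isospectral tori to be free of poles.
With an even shift, including $n_0=0$, no $N$-soliton is stable.

The convergence in Theorem \ref{T3} is in $\ell^\infty$ and comes with no rate.
We have not treated the reductions of \cite{LWZ} that reverse time, or solutions with eigenvalues on the unit circle, which do not decay in $n$.

\end{document}
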